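\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[The stability criterion for totally geodesic submanifolds]{A short proof of the stability criterion for totally geodesic submanifolds of symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The purpose of this note is to give a short proof of the criterion of Chen, Leung and Nagano, which decides the stability of a compact totally geodesic submanifold of a compact symmetric space by comparing Casimir eigenvalues. We subtract a Killing field from a normal field so that it vanishes at one point. After that, no curvature term has to be evaluated. The proof also gives Ohnita's formulas for the index and the nullity, and it applies to some minimal submanifolds which are not totally geodesic.
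\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to simplify the proof of the main theorem of Chen, Leung and Nagano \cite[Theorem 2.1]{CLN}. That theorem reduces the stability of a compact totally geodesic submanifold $N=G/K$ of a compact symmetric space to inequalities between Casimir eigenvalues of $G$.

The Jacobi operator $L$ and the Casimir operator $C$ differ by a term of order zero, and the earlier proofs work by computing this term. The computation can be left out. A term of order zero contributes nothing at a point where the section vanishes. Moreover, every normal field $v$ can be made to vanish at a given point by subtracting a Killing field, and this does not change $Lv$. In section 2 we turn these two observations into a formula (Lemma \ref{L:2.2}) and read off the criterion from it (Theorem \ref{T:2.1}). Section 3 contains some consequences. The appendix compares the argument with the earlier ones.

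As for previous work, the criterion dates from 1980, and its original proof is reproduced in \cite{C}. The ideas of comparing $L$ with $C$ and of calibrating the comparison on Killing fields are due to \cite{CLN}. So is the use here of Frobenius reciprocity in Bott's form \cite{B}. The simplest earlier proof known to us is that of Ohnita \cite{O}, who wrote $L$ as a difference of two Casimir operators and found the index and the nullity; see \cite{K,T} for applications. Jacobi operators of more general equivariant minimal immersions were studied by Nagura \cite{N} and Ikawa \cite{I}, and those of the Veronese planes by Rauchenberger and Semmelmann \cite{RS}. Our contribution is the subtraction argument, which we have not found in the literature.

\section{Stability of totally geodesic submanifolds}

Let $N$ be a compact connected totally geodesic submanifold of a Riemannian manifold $M$, and let $\Gamma$ be the space of its smooth normal vector fields. The second variation of volume in the direction $v\in\Gamma$ is $\int_N\langle Lv,v\rangle$, where the {\it Jacobi operator} $L$ is given by
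\begin{equation}\label{2.1}
(Lv)(x)=-\sum_i\bigl\{v_i''(0)+R(v(x),e_i)e_i\bigr\}
\end{equation}
(Simons \cite{S}). Here $R$ is the curvature tensor of $M$, $(e_i)$ is an orthonormal basis of $T_xN$, $v_i$ is the restriction of $v$ to the geodesic with initial velocity $e_i$, and primes denote covariant derivatives. Since $N$ is totally geodesic, these may be taken either in $M$ or in the normal bundle. One calls $N$ {\it stable} if the second variation is never negative. The operator $L$ is self-adjoint and strongly elliptic. Hence its eigenspaces $E_\lambda$ have finite dimension, and $N$ is stable if and only if $L$ has no negative eigenvalue.

From now on $M=G_M/K_M$, with $G_M$ compact and connected and with origin $o\in N$. We fix an invariant inner product on the Lie algebra $\fg_M$ which induces the metric of $M$, and we assume that $\fp=\fk_M^\perp$ satisfies $[\fp,\fp]\subset\fk_M$. Thus $M$ is locally symmetric, and every compact symmetric space arises in this way. We regard elements of $\fg_M$ as Killing fields and identify $\fp$ with $T_oM$. Two textbook facts will be used \cite[Ch.~VIII, \S1 and Ch.~XI, \S3]{KN}.

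\begin{itemize}
\item[(J)] A Killing field satisfies the Jacobi equation $Z''+R(Z,\dot\gamma)\dot\gamma=0$ along every geodesic $\gamma$.
\item[(T)] For $X\in\fp$, the curve $\exp(tX)o$ is a geodesic, and $\exp(tX)_*$ is parallel translation along it.
\end{itemize}

Put $\fm=T_oN\subset\fp$. Let $G\subset G_M$ be a closed subgroup which preserves $N$ and whose Lie algebra $\fg$ contains $\fm$. The group $G_N$ of \cite{CLN} is of this kind, and by (T) so is the full stabilizer of $N$. Then $N=G/K$, where $K=G\cap K_M$, and $\fg=\fk\oplus\fm$ is an orthogonal sum. The group $G$ acts on $\Gamma$ by $(gv)(x)=g_*v(g^{-1}x)$, and this action commutes with $L$.

Let $\fg^\perp$ be the orthogonal complement of $\fg$ in $\fg_M$, and let $P$ be the space of restrictions to $N$ of the Killing fields in $\fg^\perp$. For a subspace $P'\subset P$ we write $P'(o)=\{Z(o):Z\in P'\}$.

\begin{lemma}\label{L:2.1}
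$P$ is a $G$-submodule of $\Gamma$ with $P(o)=T_o^\perp N$, and $L$ vanishes on $P$.
\end{lemma}

\begin{proof}
An element of $\fg^\perp$ is orthogonal to $\fm$, so its value at $o$ is normal to $N$. Since $\fg^\perp$ is $G$-invariant, the same holds at every point of $N$. The subspace $T_o^\perp N$ of $\fp$ is orthogonal to $\fk$ and to $\fm$, so it lies in $\fg^\perp$; thus $P(o)=T_o^\perp N$. Finally, for $v\in P$ each summand in \eqref{2.1} vanishes by (J).
\end{proof}

The {\it Casimir operator} of $G$ is $C=-\sum X_a^2$, where $(X_a)$ is any orthonormal basis of $\fg$. It acts on $\Gamma$ and on every finite-dimensional real $G$-module $V$, and it commutes with $G$ and with $G$-maps. It is symmetric for an invariant inner product on $V$, so it is a scalar $c(V)$ when $V$ is simple. The next lemma is the heart of the proof.

\begin{lemma}\label{L:2.2}
If $v\in\Gamma$ and $Z\in P$ have the same value at $o$, then
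\[
(Lv)(o)=(Cv)(o)-(CZ)(o).
\]
\end{lemma}

\begin{proof}
Put $w=v-Z$. Then $w(o)=0$ and $Lw=Lv$, so we must show that $(Lw)(o)=(Cw)(o)$. For $X\in\fg$, the vector $(X^2w)(o)$ is the second derivative at $t=0$ of
\[
t\longmapsto \exp(-tX)_*\,w(\exp(tX)o)\in T_o^\perp N .
\]
If $X\in\fk$, this curve is identically zero. If $X=e_i\in\fm$, its second derivative is $w_i''(0)$ by (T). Therefore $(Cw)(o)=-\sum_i w_i''(0)$. This equals $(Lw)(o)$, because the remaining term in \eqref{2.1} is linear in $w(o)=0$.
\end{proof}

\begin{definition}
A simple $G$-module $V$ is {\it linked} with a simple $G$-submodule $P'$ of $P$ if $\Hom_K(V,P'(o))\neq0$. In other words, $V$ contains a copy of one of the simple $K$-submodules of $T_o^\perp N$ supplied by $P'$.
\end{definition}

\begin{theorem}\label{T:2.1}
The submanifold $N$ is stable if and only if $c(V)\geq c(P')$ for every linked pair $(V,P')$. More precisely, the eigenvalues of $L$ are exactly the numbers $c(V)-c(P')$ given by the linked pairs.
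\end{theorem}

\begin{proof}
Let $V$ be a simple $G$-module. Each $K$-map $T\colon V\to T_o^\perp N$ defines a $G$-map $\Phi_T\colon V\to\Gamma$ by
\[
\Phi_T(u)(go)=g_*T(g^{-1}u).
\]
By equivariance, every $G$-map $\Phi\colon V\to\Gamma$ is determined by its values at $o$: it is $\Phi_T$ for $Tu=\Phi(u)(o)$.

Suppose that $T(V)\subset P'(o)$, with $P'\subset P$ simple. Given $u\in V$, choose $Z\in P'$ with $Z(o)=Tu$. Lemma \ref{L:2.2} gives
$(L\Phi_T(u))(o)=c(V)\,Tu-c(P')\,Tu$.
Since $L\circ\Phi_T$ is a $G$-map too, it follows that
\begin{equation}\label{2.2}
L\circ\Phi_T=\bigl(c(V)-c(P')\bigr)\,\Phi_T .
\end{equation}
So every linked pair gives an eigenvalue.

Conversely, let $\lambda$ be an eigenvalue, and choose a simple $G$-submodule $V$ of $E_\lambda$. Its inclusion in $\Gamma$ is $\Phi_T$ for some $T$. Write $P=\bigoplus P_j$ with $P_j$ simple. The $K$-map $\bigoplus P_j(o)\to T_o^\perp N$ is onto by Lemma \ref{L:2.1}, and it has an equivariant right inverse because $K$ is compact. Hence $T=\sum T_j$ with $T_j\in\Hom_K(V,P_j(o))$. By \eqref{2.2}, the equation $v=\sum\Phi_{T_j}(v)$ expresses a nonzero $v\in V\subset E_\lambda$ as a sum of vectors in the eigenspaces $E_{c(V)-c(P_j)}$. Thus $\lambda=c(V)-c(P_j)$ for some $j$ with $T_j\ne0$.
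\end{proof}

\begin{remark}
We have not assumed that $M$ is irreducible, that $G$ is semisimple, or that $K$ is connected. The proof also applies word for word to an immersed $N=G/K$, where $K$ has finite index in $G\cap K_M$.
\end{remark}

\begin{remark}\label{R:2.2}
In \cite{CLN} the condition on $(V,P')$ is phrased as the sharing of a simple $K$-submodule of $T_o^\perp N$. The proof given there, like the formulas of \cite{O}, takes this submodule among the values of $P'$, as we do. One could instead ask only that it be abstractly isomorphic to a submodule of $P'$. This admits more pairs, so the inequalities would still imply stability by Theorem \ref{T:2.1}. But they would no longer be necessary, as Example \ref{E:3.1} shows.
\end{remark}

\section{Consequences}

Formula \eqref{2.2} also gives the multiplicities. By Lemma \ref{L:2.1} and complete reducibility, we may write $T_o^\perp N=W_1\oplus\dots\oplus W_r$, where each $W_j$ is a simple $K$-submodule of $P_j(o)$ for some simple $P_j\subset P$. The $P_j$ need not be distinct here.

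\begin{proposition}\label{P:3.1}
For every real number $\lambda$,
\[
\dim E_\lambda=\sum_{j=1}^r\ \sum_{c(V)=c(P_j)+\lambda}\dim_\C V\cdot\dim_\C\Hom_K(V,W_j^\C),
\]
where $V$ runs over the isomorphism classes of complex simple $G$-modules.
\end{proposition}

\begin{proof}
Complexify the proof of Theorem \ref{T:2.1}. The map $T\mapsto\Phi_T$ identifies $\bigoplus_j\Hom_K(V,W_j^\C)$ with $\Hom_G(V,\Gamma^\C)$, and $L$ acts on the $j$-th summand as $c(V)-c(P_j)$. The $\lambda$-eigenspace of this action is $\Hom_G(V,E_\lambda^\C)$, whose dimension is the multiplicity of $V$ in $E_\lambda^\C$.
\end{proof}

Summing over $\lambda<0$, or taking $\lambda=0$, we recover Ohnita's formulas for the index and the nullity \cite{O}.

\begin{example}\label{E:3.1}
Let $M$ be the Grassmannian of $3$-planes in $\C^2\oplus\C^2\oplus\C^2$. It contains $(\C P^1)^3$ as a totally geodesic complex submanifold. Fix a line $\ell_0\subset\C^2$ and put
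\[
N=\{\ell\oplus\ell\oplus\ell_0:\ell\in\C P^1\},\qquad G=\{\diag(g,g,1):g\in SU(2)\},
\]
with $o=\ell_0\oplus\ell_0\oplus\ell_0$, so that $K\cong U(1)$. Then $N$ is totally geodesic. It is stable because it is a complex submanifold of a K\"ahler manifold \cite{F}.

The fields $\diag(X,-X,0)$, $X\in\mathfrak{su}(2)$, form a copy $P'\subset P$ of the adjoint module, which contains a trivial $K$-module. So does $T_o^\perp N$, as one sees by moving the third line. So does the trivial $G$-module $V$. Nevertheless $c(V)=0<c(P')$. The pair $(V,P')$ is not linked, since $K$ fixes no nonzero vector of $P'(o)$.
\end{example}

The proof of Lemma \ref{L:2.2} never looks at the term of order zero in $L$. It therefore survives the appearance of a second fundamental form.

\begin{proposition}\label{P:3.2}
Let $N=Go=G/K$ be a minimal orbit of a compact connected group of isometries of a homogeneous Riemannian manifold $M$. Suppose that the metric of $N$ is induced by an invariant inner product on $\fg$, and put $\fm=\fk^\perp$. Suppose also that an isometry $s$ of $M$ fixes $o$, acts trivially on $T_o^\perp N$, and satisfies $s\exp(X)s^{-1}=\exp(-X)$ for $X\in\fm$.

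Then Theorem \ref{T:2.1} holds with $P$ the space of normal components of Killing fields of $M$. If $T_o^\perp N$ is a simple $K$-module, then $L=C-c(P')$ for any simple $P'\subset P$.
\end{proposition}

\begin{proof}
By \cite{S}, $(Lv)(x)$ is now $-\sum v_i''(0)$ plus a term of order zero, with derivatives taken in the normal bundle along geodesics of $N$. Also by \cite{S}, $L$ vanishes on $P$. Since $M$ is homogeneous, $P(o)=T_o^\perp N$. It remains to replace (T).

The curves $\exp(tX)o$, $X\in\fm$, are the geodesics of $N$ through $o$ \cite[Ch.~X, \S3]{KN}. In particular $s$ preserves $N$. For $\xi\in T_o^\perp N$ put $\xi(t)=\exp(tX)_*\xi$. Then $s_*\xi(t)=\xi(-t)$, so $\xi'(0)=s_*\xi'(0)=-\xi'(0)$, and $\xi'(0)=0$. Applying $\exp(tX)$, we see that $\xi(t)$ is parallel in the normal bundle. The proofs of Lemma \ref{L:2.2} and Theorem \ref{T:2.1} now apply unchanged.

If $T_o^\perp N$ is simple, then $P'(o)=T_o^\perp N$. Lemma \ref{L:2.2} gives $Lv=Cv-c(P')v$ at $o$ for every $v$, and hence everywhere by equivariance.
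\end{proof}

\begin{example}
The Veronese planes are minimal orbits in the unit spheres of traceless Hermitian $3\times3$ matrices over $\mathbb R$, $\C$, $\mathbb H$ and $\mathbb O$. They satisfy the hypotheses, with $o$ proportional to $\diag(2,-1,-1)$ and $s$ the conjugation by $\diag(1,-1,-1)$. Their normal spaces are simple $K$-modules, so $L$ is $C$ minus a constant. For the three orientable planes this was obtained in \cite[Proposition 9]{RS} by evaluating the terms of order zero; the constant is $2\dim N$.
\end{example}

\section{Appendix}

\begin{remark}
The proof in \cite{CLN} expands $L$ and $C$ in an adapted frame of Killing fields and exhibits $L-C$ as a symmetric invariant endomorphism of the normal bundle. It then splits that bundle into subbundles preserved by both operators and applies Schur's lemma on each. Lemma \ref{L:2.2} replaces all of these steps.
\end{remark}

\begin{remark}
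The proof in \cite{O} passes to equivariant functions on $G$. It expresses the normal Laplacian through the Casimir operators of $G$ and $K$, and the curvature term through double brackets. These are combined into the Casimir operator of $\fg^\perp$, which is decomposed compatibly with the Cartan involution, and the Peter--Weyl theorem finishes the argument.

Section 2 shares with that proof the second variation formula, the fact (T) and Frobenius reciprocity. It needs no formula for the curvature of $M$, no Casimir operator of $K$, no adapted decomposition of $\fg^\perp$ and no Peter--Weyl expansion. In their place it uses only (J) and the finite dimension of the eigenspaces of $L$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{B} R. Bott, The index theorem for homogeneous differential operators, Differential and Combinatorial Topology, Princeton Univ. Press, 1965, 167--186.

\bibitem{C} B.-Y. Chen, Geometry of Slant Submanifolds, Katholieke Universiteit Leuven, 1990; arXiv:1307.1512.

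\bibitem{CLN} B.-Y. Chen, P.-F. Leung and T. Nagano, Totally geodesic submanifolds of symmetric spaces, III, manuscript, 1980; arXiv:1307.7325.

\bibitem{F} H. Federer, Some theorems on integral currents, Trans. Amer. Math. Soc. {\bf 117} (1965), 43--67.

\bibitem{I} O. Ikawa, Variational problems on compact Riemannian homogeneous spaces, Dissertation, University of Tsukuba, 1997.

\bibitem{K} T. Kimura, Stability of certain reflective submanifolds in compact symmetric spaces, Tsukuba J. Math. {\bf 32} (2008), 361--382.

\bibitem{KN} S. Kobayashi and K. Nomizu, Foundations of Differential Geometry, Vol. II, Wiley, New York, 1969.

\bibitem{N} T. Nagura, On the Jacobi differential operators associated to minimal isometric immersions of symmetric spaces into spheres, II, Osaka J. Math. {\bf 19} (1982), 79--124.

\bibitem{O} Y. Ohnita, On stability of minimal submanifolds in compact symmetric spaces, Compositio Math. {\bf 64} (1987), 157--189.

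\bibitem{RS} N. Rauchenberger and U. Semmelmann, The index of cubic focal manifolds, arXiv:2604.09802.

\bibitem{S} J. Simons, Minimal varieties in Riemannian manifolds, Ann. of Math. {\bf 88} (1968), 62--105.

\bibitem{T} M. S. Tanaka, Stability of minimal submanifolds in symmetric spaces, Tsukuba J. Math. {\bf 19} (1995), 27--56.

\end{thebibliography}

\end{document}
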